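# Differential constants and affinely homogeneous nil-hypersurfaces

Claude

*Autonomous unpublished manuscript*

*Mathematics Subject Classification: 13E10, 13H10, 13N15, 14J70*

## 1. Introduction

Let $\mathbb F$ be a field of characteristic zero. Following Fels and Kaup [FK], we call a commutative nilpotent algebra $N$ of finite dimension over $\mathbb F$ *admissible* if its annihilator has dimension 1. Equivalently, $N$ is the nonzero maximal ideal of a local Gorenstein algebra of finite dimension with residue field $\mathbb F$. Every projection $\pi$ of $N$ onto the annihilator defines a *nil-hypersurface*
$$S_\pi=\{x\in N:\ \pi(\exp x-1)=0\},$$
whose affine equivalence class determines $N$. The algebra has *Property (AH)* if $S_\pi$ is affinely homogeneous. This does not depend on $\pi$, and it reduces the isomorphism problem for $N$ to linear equivalence of polynomials. Over an algebraically closed field it also says that $N$ gives rise to only one non-degenerate projective hypersurface with an induced additive action, see [ArZ], [AvZ].

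Several sufficient conditions for (AH) are known. It holds if $N$ has a grading [FK], [Is], if the nil-index $\nu$ is at most 4 [FK], and if $\dim N\le\nu+3$ [Be]. Fels and Kaup found by computer some algebras without (AH). The smallest has dimension 15, and the one of nil-index 5 has dimension 23. Recently Avdeev and Zaitseva [AvZ] gave an infinite series of counterexamples, starting in dimension 17.

In this paper we determine exactly when (AH) holds. Let $K(N)$ be the space of elements annihilated by all derivations of $N$. We prove that **$N$ has Property (AH) if and only if $K(N)$ lies in the annihilator of $N$.** In general $K(N)$ provides explicit equations for the orbits of a unipotent affine group on $S_\pi$.

We then find all dimensions and nil-indices in which (AH) can fail. **An admissible algebra of dimension $d$ and nil-index $\nu$ without (AH) exists if and only if $\nu\ge5$ and $d\ge d_0(\nu)$**, where

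| $\nu$ | 5 | 6 | 7 | 8 | 9 | 10 | $\ge 11$ |
|---|---|---|---|---|---|---|---|
| $d_0(\nu)$ | 15 | 14 | 14 | 14 | 15 | 16 | $\nu+5$ |

In particular, every admissible algebra of dimension at most 13 has (AH). The dimension 23 above drops to 15, and the bound $\nu+3$ rises to $\nu+4$. All three values are optimal. We also settle the same question with the embedding dimension in place of the dimension. Homogeneity for annihilators of higher dimension is not considered. No proof uses a computer.

Some ingredients have appeared before. Avdeev and Zaitseva observed for their series that an element outside the annihilator which is killed by all derivations obstructs (AH). Their argument gives the necessity in our criterion. The sufficiency uses that the derivations form a module, a fact applied to the Euler derivation in [FK] and [Is]. Related computations with tangent spaces and unipotent orbits occur in [Je] and [Be]. The space $\mathbb F\oplus K(N)$ is the zeroth naive de Rham cohomology studied in [KL]. Milnor algebras are a well-known source of such differential constants, and they also supply the counterexamples in [FK].

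Section 2 collects notation and known facts, and Section 3 contains the criterion. In Section 4 we state the two numerical theorems and develop tools for reducing a counterexample. Sections 5 and 6 treat algebras with few generators, and Section 7 derives the lower bounds. The examples in Section 8 show that the bounds are attained.

## 2. Preliminaries

All algebras are commutative and associative. For a nilpotent algebra $N$ of finite dimension, $A=N^0=\mathbb F1\oplus N$ is the unital extension and $N_{[k]}=\{a\in N:aN^k=0\}$. The nil-index $\nu$ is the largest $k$ with $N^k\ne0$. Put
$$R=\bigoplus_{k\ge0} R_k,\qquad R_k=N^k/N^{k+1},\qquad h_k=\dim R_k,\qquad H=\{h_0,\dots,h_\nu\}.$$
We write $n=h_1$ for the embedding dimension, and
$$d=\dim N,\qquad \varepsilon=d-\nu=\sum_{k=1}^\nu(h_k-1).$$
None of $d,\nu,\varepsilon$ increases on passing to a quotient.

A *presentation* is an isomorphism $A\cong P/I$, where $P$ is a formal power series ring with maximal ideal $\mathfrak m$. We use the same letter for a series and its class in $A$. For $F\in P$ we denote by $F_k$ the part of degree $k$ and by $J(F)$ the ideal generated by the partial derivatives. The ideal of initial forms of $I$ is $\operatorname{in}(I)$.

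**Admissible algebras.** Let $N$ be admissible, and let $\omega$ be a linear form on $A$ that is nonzero on $N_{[1]}$. Every nonzero ideal contains $N_{[1]}=N^\nu$. The form $\omega(ab)$ is non-degenerate on $A$, and $N_{[k]}=(N^k)^\perp$ for $k\le\nu$. If $P$ has two variables, then $I$ has two generators.

Let $\Pi(N)$ be the set of projections onto $N_{[1]}$, and let $M_a$ be multiplication by $a$. We use the following result of [FK, §4], see also [Is].

**2.1 Proposition.** *Taking linear parts is an isomorphism from the affine group $\operatorname{Aff}(S_\pi)$ onto $\operatorname{Aut}(N)$. The map $x\mapsto\pi\circ M_{\exp x}$ is an equivariant bijection $S_\pi\to\Pi(N)$.*

**Hilbert functions.** We need these cases of the theorems of Macaulay and Green [BH, §4.2].

- If $h_k\le k$, then $h_{k+1}\le h_k$. If $h_2\le3$, then $h_3\le4$.
- For generic $t\in R_1$, the space $R_k/tR_{k-1}$ vanishes if $h_k\le k$, and has dimension at most 1 if $h_k=k+1$.

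By Nakayama's lemma, $R_k=tR_{k-1}$ implies $N^k=tN^{k-1}$.

**Weights.** Give the variables $x_i$ positive integer weights $w_i$. Let $P_{\ge e}$ be the ideal of series whose monomials all have weight at least $e$, and let $E=\sum w_ix_i\partial_{x_i}$ be the Euler field. If $F\in P_{\ge\delta}$ with $\delta>0$, then $F-EF/\delta\in P_{\ge\delta+1}$. Hence
$$\mathfrak mF\subset\mathfrak m^2J(F)+P_{\ge\delta+1+\min w_i}.\tag{2.2}$$
Suppose that, in two variables, the lowest weight parts of $f,g$ are coprime and have weights $a,b$. The socle degree formula for graded complete intersections and successive approximation give
$$P_{\ge e}=P_{\ge e-a}\,f+P_{\ge e-b}\,g\qquad\text{for }e>a+b-w_1-w_2.\tag{2.3}$$

## 3. A criterion for affine homogeneity

In this section $N$ is admissible and
$$K=K(N)=\{a\in N: Da=0\text{ for all }D\in\operatorname{der}(N)\}.$$
Every derivation $D$ of $A$ preserves $N$. Indeed, if $a^r=0\neq a^{r-1}$, then $a^{r-1}Da=0$, so $Da$ is not a unit. Thus $\operatorname{der}(N)=\operatorname{der}(A)$ is an $A$-module, and it preserves $N_{[1]}$. The formation of $K$ commutes with field extensions.

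**3.1 Lemma.** *For every presentation $A=P/I$, the space $K$ consists of the classes of all $F\in\mathfrak m$ with $J(F)\subset I$.*

*Proof.* Let $\Omega_A$ be the module of Kähler differentials. Then $\operatorname{der}(A)=\operatorname{Hom}_A(\Omega_A,A)$. Since $A$ is isomorphic to its dual, these homomorphisms separate the points of $\Omega_A$. So $a\in N$ lies in $K$ if and only if $\mathrm da=0$.

By the rule $g\,\mathrm df=\mathrm d(gf)-f\,\mathrm dg$, the module $\Omega_A$ is the quotient of $\bigoplus P\,\mathrm dx_i$ by $\bigoplus I\,\mathrm dx_i+\{\mathrm df:f\in I\}$. Hence $\mathrm da=0$ if and only if some representative of $a$ has all its partial derivatives in $I$. ∎

**3.2 Theorem.** *Let $N$ be admissible and $\pi\in\Pi(N)$.*

(i) *There is a unipotent subgroup $U\subset\operatorname{Aff}(S_\pi)$ such that $x,x'\in S_\pi$ lie in the same $U$-orbit if and only if*
$$\pi(a\exp x)=\pi(a\exp x')\quad\text{for all }a\in K.$$

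(ii) *$N$ has Property (AH) if and only if $K\subset N_{[1]}$.*

*Proof.* Fix $s\ne0$ in $N_{[1]}$ and identify $\Pi(N)$ with the affine space $X=\{\omega\in N^*:\omega(s)=1\}$. Let $G$ be the identity component of the algebraic group of automorphisms fixing $s$, and let $U$ be its unipotent radical. The Lie algebra of $G$ is $\mathfrak g=\{D\in\operatorname{der}(N):Ds=0\}$. So $G$ fixes $K'=K+\mathbb Fs$ pointwise and preserves every fibre $Y$ of the restriction map $X\to(K')^*$. By 2.1, statement (i) says that $U$ is transitive on each $Y$.

First let $\mathbb F$ be algebraically closed. The tangent space to the $G$-orbit at $\omega\in Y$ is $T=\{\omega\circ D:D\in\mathfrak g\}$. Suppose that $T$ annihilates $a\in N$. As $\mathfrak g$ is the kernel of the linear form $D\mapsto\omega(Ds)$, there is $c\in\mathbb F$ with
$$\omega\big(D(a-cs)\big)=0\quad\text{for all }D\in\operatorname{der}(N).$$
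Replacing $D$ by $bD$ with $b\in A$ shows that $\omega$ vanishes on the ideal generated by $D(a-cs)$. This ideal is therefore zero, and $a\in K'$. Thus $T=(K')^\perp$. All $G$-orbits in $Y$ are open, so $G$ is transitive on $Y$. A Levi subgroup of $G$ is reductive and therefore has a fixed point in the affine space $Y$. Hence $U$ is already transitive on $Y$.

For arbitrary $\mathbb F$, the elements of $U$ carrying one given rational point of $Y$ to another form a torsor under a unipotent group. In characteristic zero such a torsor has a rational point [Se, III.2.1]. This proves (i) and the sufficiency in (ii).

For the necessity we argue as in [AvZ]. Let $a\in K\setminus\mathbb Fs$. The identity component of $\operatorname{Aut}(N)$ fixes $a$, so the orbit of $a$ is finite. The forms in $X$ that vanish at some point of this orbit make up a finite nonempty union of affine hyperplanes. This is a proper invariant subset of $X$. ∎

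Earlier results follow at once. If $N$ is graded, the Euler derivation is injective on $N$, so $K=0$. For any $N$ we may choose $I\subset\mathfrak m^2$. Then $F\in\mathfrak m^3$ in 3.1, and $F$ has the same class as $F-EF/3\in\mathfrak m^4$, with all weights equal to 1. So
$$K\subset N^4,\tag{3.3}$$
which gives (AH) for $\nu\le4$.

## 4. Exceptional algebras

The rest of the paper proves the following two theorems. Here $d_0(\nu)$ is the function tabulated in the introduction.

**4.1 Theorem.** *An admissible algebra over $\mathbb F$ of dimension $d$ and nil-index $\nu$ without Property (AH) exists if and only if $\nu\ge5$ and $d\ge d_0(\nu)$.*

**4.2 Theorem.** *An admissible algebra over $\mathbb F$ of embedding dimension $n$ and nil-index $\nu$ without Property (AH) exists if and only if either $n=2$ and $\nu\ge7$, or $n\ge3$ and $\nu\ge5$.*

Every algebra is defined over a finitely generated field, and such a field embeds in $\mathbb C$. By 3.2, Property (AH) is unaffected by field extensions. We therefore take $\mathbb F=\mathbb C$ until the end of Section 7.

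**4.3 Definition.** A nilpotent algebra $N$ is *exceptional* if there are a presentation $A=P/I$ and $F\in\mathfrak m^3$ with
$$J(F)\subset I,\qquad \mathfrak mF\not\subset I.$$
It is *weakly exceptional* if this holds with $\mathfrak m^2J(F)\subset I$ in place of $J(F)\subset I$.

By 3.1 and 3.2, an admissible algebra fails (AH) if and only if it is exceptional. The weak notion is needed for passing to subalgebras.

A weakly exceptional algebra has $\nu\ge5$ by (2.2). Every (weakly) exceptional algebra has an admissible quotient of the same kind: choose $v\in\mathfrak m$ with $vF\notin I$, and enlarge $I$ to an ideal maximal among those not containing $vF$. If $I$ contains a coordinate function, we may set that coordinate equal to zero in $F$. So we can always arrange $I\subset\mathfrak m^2$. Then $n\ge2$, because in one variable $xF$ and $x^2F'$ generate the same ideal.

**From here to the end of Section 6, $N$ is admissible and weakly exceptional, $F$ is as in 4.3, and $I\subset\mathfrak m^2$.** When $N$ is assumed exceptional, we take $J(F)\subset I$. We fix $\omega$ as in Section 2.

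**4.4 Lemma.** *Suppose that $h_k=1$, where $4\le k<\nu$.*

(i) *There is a point $p\in\mathbb P^{n-1}$ such that, for $k\le j\le\nu$, the space $\operatorname{in}(I)_j$ consists of the forms vanishing at $p$. Let $t,y_1,\dots,y_{n-1}$ be linear coordinates with $y_i(p)=0$. After adding to each $y_i$ a series in $t$ of order at least 2, we have in $A$*
$$y_it^{k-1}=0,\qquad y_iN^k=0.$$

(ii) *Suppose also that $F\in\mathfrak m^{k-1}$. For $i\geq1$ let $u_i\in N_{[1]}$ be the class of the part of $tF_{k-1}$ of degree $i$ in $y_1,\dots,y_{n-1}$. Then $u_1=0$ and $\sum iu_i=0$, and at least two of the $u_i$ are nonzero.*

*Proof.* (i) For $k\le j<\nu$, multiplication $R_1\times R_j\to R_{j+1}$ defines a nonzero linear form on $R_1$, that is, a point $p$. By commutativity, the maps from forms of degrees $j$ and $j+1$ onto $R_j$ and $R_{j+1}$ are evaluation at $p$. Hence $N^j=t^j\,\mathbb C[t]$ for $j\ge k$. Since $y_it^{k-1}\in N^{k+1}$, we can change $y_i$ as stated to make this product zero. Then $y_iN^k=0$.

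(ii) Every monomial of degree greater than $k$ that contains some $y_j$ vanishes in $A$, and $u_1=0$ by (i). With all weights equal to 1 we obtain in $A$
$$(k-1)\,y_jF=y_jEF=0,\qquad \sum_i iu_i=t\sum_jy_j\partial_{y_j}F=0.$$
If at most one $u_i$ is nonzero, then all of them vanish. With $f(t)=F(t,0)$ this gives $tF=tf$ and $0=t^2\partial_tF=t^2f'$. Thus $tF=0$, contradicting $\mathfrak mF\not\subset I$. ∎

**4.5 Lemma.** *If $n\le3$, then $h_4\ge2$.*

*Proof.* Suppose $h_4=1$ and apply 4.4 with $k=4$. The partial derivatives of $F_3$ vanish at $p$, since their products with $t^2$ lie in $\operatorname{in}(I)$. So $F_3=tq(y)+c(y)$, and both $u_2=t^2q$ and $u_3=tc$ are nonzero. Moreover $y_iv\,\partial F_3=0$ in $A$ for every linear form $v$ and every partial derivative $\partial$.

Before applying 4.4 we may change the $y_i$ linearly and add a linear form in them to $t$. For $n=2$ this makes $c=0$, which is impossible. For $n=3$ it leaves two cases.

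If $q=y_1^2$, we may take $c$ to be a multiple of $y_1y_2^2$ or of $y_2^3$. Then $ty_2\partial_{y_2}F_3=0$ gives $tc=0$.

If $q=y_1y_2$, we may take $c=\alpha y_1^3+\beta y_2^3$. Then $y_1y_2\partial_tF_3=0$ gives $y_1^2y_2^2=0$, and $y_1^2\partial_{y_2}F_3=0$ gives $ty_1^3=0$. Likewise $ty_2^3=0$, so again $tc=0$. ∎

We say that $N$ *splits* if it has a minimal system of generators consisting of two nonempty groups $(u_i)$, $(v_j)$ with $u_iv_jN^2=0$ for all $i,j$.

**4.6 Lemma.** *If $N$ splits, there is a weakly exceptional algebra $N'$ whose invariants satisfy one of the following conditions.*

(i) *$d'\le d-2$, $\ \varepsilon'\le\varepsilon-2$ and $\nu'\le\nu$.*

(ii) *$d'=d-1$ and $\nu'=\nu$. In this case $N'$ is exceptional if $N$ is.*

*Proof.* Exchanging the groups if necessary, assume $u_iF\ne0$ for some $i$. Put $G=F(u,0)$. Monomials of degree at least 4 that involve both groups vanish. Hence $u_iF=u_iG$ and $u_ju_k\partial_{u_i}F=u_ju_k\partial_{u_i}G$ in $A$. So the proper subalgebra $B\subset N$ generated by the $u_i$ is weakly exceptional.

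Suppose $\nu(B)<\nu$. Then $v^\nu\ne0$ for some linear combination $v$ of the $v_j$. Since $v^3B=0$, the elements $v,\dots,v^{\nu-3}$ are independent modulo $B$. As $\nu(B)\ge5$, the algebra $B$ satisfies (i).

Now let $\nu(B)=\nu$. If $B$ has codimension at least 2, it satisfies (i). If it has codimension 1 and is not admissible, its quotient by a generic line in its annihilator is weakly exceptional and satisfies (i).

Finally let $B$ be admissible of codimension 1. Then $\omega(ab)$ is non-degenerate on $B^0$. The orthogonal complement is a $B^0$-module $\mathbb Cz$, so $Bz=0$ and $N=B\oplus\mathbb Cz$. The element $z^2$ annihilates $B$ and $z\notin N^2$, so $z^2\in N_{[1]}=B_{[1]}$. A derivation $D$ of $B$ that acts on $B_{[1]}$ by the scalar $\lambda$ therefore extends to $N$ by $Dz=\lambda z/2$. Together with (3.3) this shows $K(N)\subset K(B)$. Thus $B$ satisfies (ii). ∎

**4.7 Lemma.** *Suppose that $N$ does not split. Then $N_{[3]}\subset N^2$, and the following hold.*

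(i) *If $h_4\le4$, then $n\le h_3$. If $n\ge3$, then $h_2,h_3\ge3$ and $\varepsilon\ge6$. If $n\geq4$, then $h_3\geq4$.*

(ii) *If $N^3=tN^2$ for some $t\in N$, then multiplication by $t$ is injective on $R_1$.*

(iii) *If $N^2=tN$, the rule $t(a*b)=ab$ makes $W=N/N_{[3]}$ a local algebra with unit $t$, and $N/N^2$ is a quotient algebra of $W$.*

*Proof.* An element of $N_{[3]}\setminus N^2$ could serve as one group of a splitting. So $N_{[3]}\subset N^2$, and dually $N_{[2]}\subset N^3$.

(i) If $h_4\le4$, then $N^4=tN^3$ for generic $t$. The kernel of $t$ on $N^3$ then has dimension $h_3$. It contains the kernel of $t:N_{[2]}\to N_{[1]}$, and $\dim N_{[2]}=n+1$. So $n\le h_3$. If $h_4\ge5$, then $h_3\ge4$. The other claims follow from Macaulay's theorem.

(ii) If $tz\in N^3$, then $t(z-w)=0$ for some $w\in N^2$. Hence $z-w\in N_{[3]}\subset N^2$.

(iii) We have $N^3=t^2N$, so $c\in N$ lies in $N_{[3]}$ as soon as $tc\in N_{[2]}$ or $t^2c=0$. The first fact shows that $*$ is well defined. The second gives associativity, since $t^2((a*b)*c)=abc$. The element $\tau=t^2$ satisfies $\tau*a=ta$. It is therefore nilpotent, and $W/(\tau*W)=N/N^2$.

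If $W$ were a product of two nonzero algebras, we could choose a minimal system of generators $u_i,v_j$ from the two factors. Then $u_iv_j\in tN_{[3]}\subset N_{[2]}$, and $N$ would split. ∎

## 5. Algebras with two generators

Throughout this section $n=2$.

**5.1 Lemma.** *We have $\nu\ge7$. If $F\in\mathfrak m^4$, then $h_5\ge2$. If $\nu=7$ and $h_6=1$, then $F\in\mathfrak m^5$.*

*Proof.* Adding terms of high degree, we may assume that $F$ is a polynomial with an isolated critical point. We first discard some cases in which $\mathfrak mF\subset\mathfrak m^2J(F)$. The normal forms are those of Arnold's classification [AGV, Ch. 15–16].

Suppose that $F_3$ is neither zero nor a cube, or that $F_3=x^3$ and $F$ contains one of $y^4,xy^3,y^5$. Then $F$ is a simple singularity. It is quasi-homogeneous in suitable coordinates, so $F\in\mathfrak mJ(F)$.

Suppose that $F_3=0$ and that $F_4\ne0$ has no triple factor. In suitable coordinates $F=x^p+y^q+ax^2y^2$ with $p,q\ge4$. We may assume $a\neq0$ and $(p,q)\ne(4,4)$. Modulo $\mathfrak mJ(F)$, the series $F$ is a multiple of $x^2y^2$, and
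$$2axy\,\partial_yF-qy^{q-2}\partial_xF=x^3y^2\,(4a^2-pq\,x^{p-4}y^{q-4}).$$
So $x^3y^2$, and by symmetry $x^2y^3$, lies in $\mathfrak m^2J(F)$.

Suppose that $F_3=0$, and either $F_4=x^3y$ and $F$ contains one of $y^5,xy^4,y^6$, or $F_4=x^4$ and $F$ contains one of $y^5,xy^4$. Up to scaling, the lowest weight part of $F$ is then one of the following.

| | $x^3y+y^5$ | $x^3y+xy^4$ | $x^3y+y^6$ | $x^4+y^5$ | $x^4+xy^4$ |
|---|---|---|---|---|---|
| $(w_x,w_y;\delta)$ | $(4,3;15)$ | $(3,2;11)$ | $(5,3;18)$ | $(5,4;20)$ | $(4,3;16)$ |

In each case $e=\delta+1+w_y$ exceeds $2\delta-2w_x-2w_y$. Apply (2.3) to the two partial derivatives. The coefficients have weight at least $2w_y+1>w_x$, so $P_{\ge e}\subset\mathfrak m^2J(F)$. By (2.2) these cases are excluded too.

What remains is $F\in\mathfrak m^5$, where (2.2) gives $\mathfrak mF\subset I+\mathfrak m^7$, and the three cases below, where $F\in P_{\ge\delta}$.

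| initial form | $(w_x,w_y;\delta)$ | $NF$ lies in the ideal generated by |
|---|---|---|
| $x^3$ | $(2,1;6)$ | $xy^6,\ y^8$ |
| $x^3y$ | $(2,1;7)$ | $xy^7,\ y^9$ |
| $x^4$ | $(3,2;12)$ | $x^2y^5,\ xy^6,\ y^8$ |

To get the last column, apply (2.2) and use $\mathfrak m^2J(F)$ to eliminate the multiples of $x^2$, of $x^2y$ and $x^3$, and of $x^3$, respectively. Each step raises the weight, or keeps it and lowers the degree in $x$.

Hence $\nu\ge7$. In the three tabulated cases $x^5\in\operatorname{in}(I)$. If $\nu=7$ and $h_6=1$, then $x(p)=0$ in 4.4(i), so $xN^6=0$ and $NF=0$. This proves the last claim.

If $F\in\mathfrak m^4$ and $h_5=1$, then $F_4$ is zero or a single monomial in coordinates with $x(p)=0$. This contradicts 4.4(ii). ∎

**5.2 Lemma.** *$H$ is neither $\{1,2,2,2,2,1,1,1\}$ nor $\{1,2,3,2,2,2,1,1\}$.*

*Proof.* In both cases $F\in\mathfrak m^5$ by 5.1, and the same lemma excludes the first.

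In the second, $\operatorname{in}(I)_4$ and $\operatorname{in}(I)_5$ have dimensions 3 and 4. A space of binary forms whose dimension grows by only one under multiplication by linear forms consists of all multiples of its greatest common divisor. So $\operatorname{in}(I)_4$ consists of the multiples of a quadric $Q$.

Apply 4.4 with $k=6$. As $Q(p)=0$, we may take $Q=y^2$ or $Q=yt$. We have $yQN^3\subset yN^6=0$. Since $u_i$ is a multiple of $t^{6-i}y^i$, this gives $u_3=u_4=u_5=0$, contradicting 4.4(ii). ∎

**5.3 Lemma.** *Let $N$ be exceptional with $h_2=2$. Then $H\ne\{1,2,2,2,2,2,2,1\}$. If $h_6=1$, then $h_5=2$ and $\nu\ge11$.*

*Proof.* In suitable coordinates $I=(f,g)$ with $f=x^2-y^a$, where $2\le a\le\infty$ and $y^\infty=0$. Let $E$ be an Euler field for which $f$ is homogeneous.

For the displayed $H$ we have $I\subset(f)+\mathfrak m^7$. This ideal is weighted homogeneous and contains $EF$, hence also $F$. Then $\mathfrak mF\subset I$, a contradiction.

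Next suppose $a\le5$. Let $\widetilde O$ be the normalization of $O=P/(f)$. Then $\mathfrak mO\subset y\widetilde O$ and $y^2\widetilde O\subset O$. In $O$ we have $EF\in g\mathfrak m$, and $F$ has the same order as $EF$ on each branch. So $F\in gy\widetilde O$ and $\mathfrak mF\subset gO$, again a contradiction.

Thus $a\ge6$. Assume $h_6=1$. Give $x,y$ the weights $3,1$, and mark lowest weight parts by a star. We may take $g=xy^bu(y)+y^cv(y)$ with units $u,v$, where $b$ or $c$ may be $\infty$. The order of $g$ is the least $k\ge1$ with $h_k<2$, so it is 5 or 6 by 4.5. Hence $g^*$ has weight $w\le8$.

If $F^*$ had weight at most $w$, both its partial derivatives would be divisible by $f^*$. Then $\partial_xF^*$, having weight at most 5, would vanish, and $f^*$ would divide a power of $y$. So $F\in P_{\ge w+1}$, and (2.2) gives
$$\mathfrak mF\subset I+P_{\ge w+3}.$$
By (2.3), the forms $f^*$ and $g^*$ must have a common factor. In particular $w=b+3\le c$. After replacing $x$ by $x+y^{c-b}v/u$, which preserves the weight filtration, we may take $g=xy^b$ with $b\in\{4,5\}$. Reduction modulo $f$ shows that the image of $P_{\ge e}$ in $A$ is generated by $y^e$ and $xy^{e-3}$.

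Suppose $b=4$. Then $xP_{\ge7}\subset I$. Since $\partial_xF\in I\subset P_{\ge6}$, we can write $F=\varphi(y)+xG$ with $G\in P_{\ge6}$. In $A$ this gives $xF=0$, $\ yF=y\varphi$ and $0=y^2\partial_yF=y^2\varphi'$. So $yF=0$ as well, a contradiction.

Therefore $b=5$. Then $h_5=2$ and $0\ne NF\subset y^{11}A$. ∎

## 6. Algebras with three or four generators

**6.1 Lemma.** *If $n=3$ and $\nu=5$, then $d\ge15$.*

*Proof.* Let $\Lambda\neq0$ be the linear form induced by $\omega$ on quintic forms. Let $r$ be the rank of the pairing $R_2\times R_3\to R_5$. If $r\ge4$, then $\Lambda$ involves all three variables. So $h_4\ge3$ and $d\ge3+4+4+3+1=15$.

Assume $r\le3$. For linear $v$ we have $vF=v(F-EF/3)=-vF_4/3$ in $A$. We obtain a contradiction by showing that $\Lambda(vF_4)=0$ for all $v$. The inclusion $\mathfrak m^2J(F)\subset I$ says that $\Lambda$ vanishes on $J(F_3)$, and that
$$\Lambda(\xi F_4)=0\quad\text{for every vector field }\xi\text{ with quadratic coefficients and }\xi F_3=0.\tag{$*$}$$
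All fields used below preserve $J(F_3)$, so we may reduce $F_4$ modulo this ideal. We go through the classification of plane cubics.

*$F_3$ is zero, smooth or irreducible nodal.* If $F_3=0$, take $\xi=vE$. A smooth cubic forces $\Lambda=0$. For a nodal cubic $\Lambda$ is evaluation at the node. Then $h_4=1$, since no nonzero element of $R_4$ annihilates $R_1$. This contradicts 4.5.

*The other reduced cubics that are not cones.* There is a linear field $\eta$ with $\eta F_3=0$ that acts diagonally, with nonzero eigenvalues, on a basis of the quartics modulo $J(F_3)$:

| $F_3$ | $\eta$ | basis |
|---|---|---|
| $xyz$ | $x\partial_x+y\partial_y-2z\partial_z$ | $x^4,y^4,z^4$ |
| $xyz+x^3$ | $y\partial_y-z\partial_z$ | $y^4,z^4$ |
| $x^3+yz^2$ | $2y\partial_y-z\partial_z$ | $y^4,xy^3$ |
| $x^2z+yz^2$ | $x\partial_x+4y\partial_y-2z\partial_z$ | $y^4,xy^3,zy^3$ |

In the first two rows, multiplication by the variables separates the basis elements. In the last two, setting $y=1$ identifies the quartics and the quintics modulo $J(F_3)$ with $\mathbb C[x]/(x^2)$, respectively $\mathbb C[x]/(x^3)$, and the linear forms map onto this ring. In all four cases $F_4$ and $\eta F_4$ therefore have the same linear multiples. Apply $(*)$ to $\xi=v\eta$.

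*$F_3=x^3+z^3$.* Setting $y=1$ now leads to the ring $\mathbb C[x,z]/(x^2,z^2)$, and the quadrics map onto it. If $F_4$ becomes $a+bx+cz+exz$, then $\partial_yF_4$ becomes $4a+3bx+3cz+2exz$. These two elements generate the same ideal. Apply $(*)$ to the quadratic multiples of $\partial_y$.

*$F_3=x^2y$.* Write $F_4=q(y,z)+bxz^3$ and put $\kappa=b\Lambda(xz^4)$. The fields $vz\partial_z$ and $v(x\partial_x-2y\partial_y)$, together with Euler's identity for $q$, give
$$\Lambda(vF_4)=\tfrac38\,b\,\Lambda(vxz^3).$$
So we may assume $\kappa\ne0$. With $m_j=\Lambda(y^jz^{5-j})$ we then have
$$r=2+\operatorname{rank}\begin{pmatrix}m_2&m_3&m_4\\ m_3&m_4&m_5\end{pmatrix}.$$
Thus $c\mapsto\Lambda(y^2c)$ is a multiple of a point evaluation on binary cubics. After adding a multiple of $y$ to $z$ we have $m_3=m_4=0$. The field $xz\partial_z$ shows that $q$ has no term $z^4$. Let $\alpha,\beta$ be the coefficients of $yz^3$ and $y^2z^2$ in $q$. The fields $z^2\partial_z$, $\ z(x\partial_x-2y\partial_y)$ and $yz\partial_z$ give
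$$3\alpha m_1+2\beta m_2=-3\kappa,\qquad 2\alpha m_1+4\beta m_2=\kappa,\qquad \alpha m_2=0.$$
Either of $\alpha=0$ and $m_2=0$ forces $\kappa=0$.

*$F_3=x^3$.* Write $F_4=q(y,z)+xc(y,z)$. The fields $v(y\partial_y+z\partial_z)$ give $\Lambda(v(4q+3xc))=0$. So it suffices to show $\Lambda(vxc)=0$.

Consider the linear form $\lambda(f)=\Lambda(xf)$ on binary quartics, which we may assume nonzero. Let $r_1,r_2$ be the ranks of the pairings it induces in degrees $(1,3)$ and $(2,2)$. As $\Lambda$ vanishes on multiples of $x^2$, the matrix of $R_2\times R_3\to R_5$ has a block triangular submatrix showing $r\ge r_1+r_2$. So one of $r_1,r_2$ equals 1, and $\lambda$ is evaluation at a point, say $z=0$.

The fields $xy\partial_y$ and $xy\partial_z$ now show that $z^2$ divides $q$. After adding a multiple of $z$ to $y$, the form $q$ is a multiple of $z^4$, $yz^3$ or $y^2z^2+\gamma z^4$. In each case $yq$ is a linear combination of $yz\,\partial_zq$ and $z^2\partial_yq$. By $(*)$ we get $\Lambda(yq)=0$, hence $\Lambda(yxc)=0$. For $v=x$ and $v=z$ the equation $\Lambda(vxc)=0$ is clear. ∎

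**6.2 Lemma.** *If $N$ is exceptional and does not split, then $H\ne\{1,3,3,3,2,1,1\}$.*

*Proof.* Assume the contrary and let $t$ be generic. Then $t^6\ne0$ and $N^3=tN^2$. By 4.7(ii), $N^2=tN$, so $N^j=t^{j-1}N$ for all $j$. On $R_1$, the kernels of $t^3$ and $t^4$ have dimensions 1 and 2. Correcting lifts by elements of $N^2$, we find generators $t,y,z$ with
$$t^4y=t^3z=0,\qquad\text{hence}\qquad yN^5=zN^4=0.$$
The monomials $t^i$ $(i\le6)$, $\ t^iy$ $(i\le3)$, $\ t^iz$ $(i\le2)$ form a basis of $A$. By counting dimensions,
$$N_{[3]}=\langle t^4,t^5,t^6,t^2y,t^3y,tz,t^2z\rangle,\qquad N_{[4]}=N_{[3]}+\langle t^3,ty,z\rangle.$$
Also $t^3y^2\ne0$, since otherwise $t^3y$ would lie in $N_{[1]}$.

Give $t,y,z$ the weights $2,3,4$. We have $y^2\in N_{[4]}\cap N^2$ and $yz,z^2\in N_{[3]}$. Therefore
$$y^2=\alpha ty+\cdots,\qquad yz=\beta tz+\cdots,\qquad z^2=\gamma tz+\rho\, t^2y+\cdots,$$
where the dots stand for basis monomials of at least the weight of the left side.

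In the local algebra $W$ of 4.7(iii), the elements $y,z$ are zero divisors, since $y*t^3=z*t^2=0$. So they are nilpotent. In the quotient $N/N^2$ we have $y*y\in\alpha y+\mathbb Cz$, $\ y*z=\beta z$ and $z*z=\gamma z$. Hence $\alpha=\beta=\gamma=0$. Now $yz\in N^3$, so $0=tyz^2=\rho\,t^3y^2$ and $\rho=0$.

Consequently every monomial equals, in $A$, a combination of basis monomials of at least its own weight. So $P_{\ge13}\subset I$, and no nonzero combination of basis monomials is the lowest weight part of an element of $I$. Neither is $y^2$, because $t^3y^2\ne0$.

By (2.2), the lowest weight part $F^*$ of $F$ has weight at most 9. It therefore lies in one of the spaces
$$\langle t^3\rangle,\quad\langle t^2y\rangle,\quad\langle t^2z,ty^2,t^4\rangle,\quad\langle tyz,t^3y,y^3\rangle.$$
Each nonzero partial derivative of $F^*$ is the lowest weight part of an element of $I$. This rules out the first two spaces. In the third, the derivatives with respect to $z,y,t$ show in turn that the three coefficients vanish. In the fourth, use the order $z,t,y$. So $F^*=0$, a contradiction. ∎

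**6.3 Lemma.** *If $N$ does not split, $n\ge4$ and $\nu=5$, then $d\ge15$.*

*Proof.* Suppose $d\le14$. By 4.7(i) and Macaulay's theorem, $n=h_3=4$, and either $h_2=3$ or $H=\{1,4,4,4,1,1\}$. For $a\in N$ with $aN^4=0$, define $f_a\in R_3^*$ by $f_a(c)=\omega(ac)$. If $f_a=0$, then $a\in N_{[3]}\subset N^2$. Let $t$ be generic.

*Case 1: $h_2=3$.* By Green's theorem, $t$ is injective on $R_2$. Also $tR_2\neq R_3$, so $tR_1\ne R_2$. The kernel $Z$ of $t$ on $R_1$ thus has dimension at least 2, and $ZR_1=0$. So $R_2$ and $R_3$ are the spaces of binary quadrics and cubics in two of the generators.

Let $V=\{f_q:q\in N^2\}$ and $r=\dim V$. A lift $z$ of an element of $Z$ satisfies $zN\subset N^3$. The map $z\mapsto f_z$ embeds $Z$ in $R_3^*/V$, so $r\le2$. The apolar ideal of the binary quintic defined by $\omega$ has generators of degrees $r$ and $7-r$. Hence $V^\perp\subset R_3$ is spanned by products $vQ$ with $v\in R_1$, $Q\in R_2$ and $QR_3=0$. But $f_z(vQ)=\omega((zv)Q)=0$. So $f_z\in V$, a contradiction.

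*Case 2: $H=\{1,4,4,4,1,1\}$.* Apply 4.4 with $k=4$ and put $Y=\langle y_1,y_2,y_3\rangle$. No nonzero $z\in R_1$ satisfies $zR_2=0$. Indeed, such a $z$ vanishes at $p$, and its lift in $Y$ has $zt^3=0$ and $zYN^2\subset YN^4=0$, so it lies in $N_{[3]}$.

We claim that $N^2=tN$. If not, then for generic $t'\in R_1$ there is a nonzero $z\in Y$ with $zt'=0$ in $R_2$. By 4.7(ii) and Green's theorem, the kernel of $t'$ on $R_2$ has dimension 1. It contains $zR_1\ne0$. So the kernel of $z$ on $R_1$ is a hyperplane $L$. It consists of the forms vanishing at a point $q$ with $t'(q)=0$, and $q\ne p$.

The form $f_z$ vanishes on $L\,Y R_1$, so it is a combination of the evaluations at $p$ and $q$. It is nonzero and vanishes on $t^3$, so evaluation at $q$ does occur. Hence evaluation at $q$ defines an element of $R_3^*$. As $t'$ varies we obtain infinitely many such points $q$. Any five of them impose dependent conditions on cubics, so they are collinear. Their evaluations span $R_3^*$. A linear form $z'$ vanishing on their line then has $z'R_2=0$. This contradiction proves the claim.

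The algebra $W$ of 4.7(iii) has dimension 5. The form $\lambda(a)=\omega(t^3a)$ makes $\lambda(a*b)=\omega(t^2ab)$ non-degenerate on $W$. So the maximal ideal $M=Y\oplus\mathbb Ct^2$ of $W$ is admissible, with annihilator $\mathbb Ct^2$, and $\lambda(Y)=0$. Since $\dim M=4$, either $M$ has one generator or its nil-index is at most 3. In both cases $M$ has a grading, in the second by [FK, §6]. As $M$ then has (AH), we can move the grading by an automorphism so that $Y$ is the sum of the components below the top degree $e$.

Choose the basis $y_i$ of $Y$ homogeneous, of degrees $w_i$. For a monomial $y^\alpha$ of ordinary degree $j\in\{2,3\}$, the number $\omega(t^{4-j}y^\alpha)$ is the value of $\lambda$ on the corresponding $*$-monomial. So $t^{4-j}y^\alpha\in N_{[1]}$ vanishes unless $\sum\alpha_iw_i=e$. Therefore
$$0=t\sum_i w_iy_i\partial_{y_i}F=e\,(u_2+u_3).$$
Together with $2u_2+3u_3=0$ this gives $u_2=u_3=0$, contradicting 4.4(ii). ∎

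## 7. The lower bounds

We now drop the standing assumptions on $N$.

**7.1 Proposition.** *Every weakly exceptional algebra has $d\ge12$ and $\varepsilon\ge4$. If $\nu\le5$, it has $d\ge13$.*

*Proof.* A counterexample of least dimension is admissible, and it does not split by 4.6.

If $n=2$, then $h_4\ge2$ by 4.5 and $\nu\ge7$ by 5.1. So $\varepsilon\ge4$, and $d\le11$ forces the first Hilbert function excluded in 5.2.

If $n\ge3$, then $\varepsilon\ge6$ by 4.7(i). For $n\ge4$ the same lemma gives $d\ge13$. For $n=3$ it gives $d\ge12$ together with 4.5, and 6.1 covers $\nu=5$. ∎

**7.2 Proposition.** *No exceptional algebra satisfies any of the following conditions:*

(a) $d\le13$;  (b) $d\le14$ *and* $\nu\le5$;  (c) $\varepsilon\le4$;  (d) $\varepsilon\le5$ *and* $\nu\le10$.

*Proof.* Each condition passes to quotients, so a counterexample $N$ of least dimension is admissible. It does not split, since 4.6(i) would contradict 7.1 and 4.6(ii) would contradict minimality.

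Let $n\ge3$. Then $\varepsilon\ge6$, so (a) or (b) holds. Lemmas 6.1 and 6.3 exclude $\nu=5$. Thus $\nu\ge6$ and $d\le13$. By 4.5 and 4.7(i) this leaves only $H=\{1,3,3,3,2,1,1\}$, which is excluded by 6.2.

Let $n=2$. Then $\nu\ge7$, and there are three cases.

- If $h_6\ge2$, then $\varepsilon\ge6$. So (a) holds and $H=\{1,2,2,2,2,2,2,1\}$, contrary to 5.3.
- If $h_6=1$ and $h_2=2$, then 5.3 gives $\varepsilon=5$ and $\nu\ge11$. None of (a)–(d) holds.
- If $h_6=1$ and $h_2=3$, then $I\subset\mathfrak m^3$ and $F\in\mathfrak m^4$. So $h_5\ge2$ by 5.1, and $\varepsilon\ge6$. Hence (a) holds and $H=\{1,2,3,2,2,2,1,1\}$, contrary to 5.2. ∎

Every pair with $\nu\ge5$ and $d<d_0(\nu)$ satisfies one of (a)–(d). Together with (3.3) this proves the necessity in Theorem 4.1. The necessity in Theorem 4.2 follows from 5.1 and the remarks after 4.3.

## 8. Some counterexamples

The base field is again arbitrary. If $J(F)$ has finite codimension $\mu$, then $\mathcal M(F)=\mathfrak m/J(F)$ is the maximal ideal of a complete intersection. It is therefore admissible of dimension $\mu-1$. By 3.1 and 3.2, it fails (AH) whenever $\mathfrak mF\not\subset J(F)$.

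We use five families of singularities from Arnold's lists [AGV].

| | $F$ | $\mu$ | class of $F$ | $(d,\nu)$ |
|---|---|---|---|---|
| 1 | $x^2y+xz^3+yz^3+y^4$ | $10+6$ | $-y^4/3$ | $(15,5)$ |
| 2 | $x^3+xz^2+xy^3+y^5$ | $8+7$ | $-y^5/9$ | $(14,6)$ |
| 3 | $x^2z+yz^2+x^2y^2+y^6$ | $7+8$ | $-y^6/5$ | $(14,7)$ |
| 4 | $x^3+x^2y^2+yz^2+y^q,\ q\ge7$ | $4+(q+4)$ | $(1-q/6)y^q$ | $(q+7,q+1)$ |
| 5 | $x^3+x^2y^3+y^q,\ q\ge10$ | $(q-1)+8$ | $(1-q/9)y^q$ | $(q+6,q+1)$ |

In each row one partial derivative factors. Up to constants the factorizations are
$$z^2\cdot(x+y),\qquad x\cdot z,\qquad x\cdot(z+y^2),\qquad y\cdot z,\qquad x\cdot(3x+2y^3).$$
Additivity of intersection multiplicities gives $\mu$ as the displayed sum. The equations $x\partial_xF=y\partial_yF=z\partial_zF=0$ are linear relations among the monomials of $F$, and they give the class of $F$. Next we exhibit in each row a spanning set of $\mu$ monomials, which must then be a basis.

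1. The ideal of initial forms contains $xy$, $x^2$, $(x+y)z^2$ and $3yz^3+8y^4$, hence $y^2z^2$ and $y^5$. The relation $x(x+y)z^2=0$ gives $3z^5+8y^3z^2=0$, so it also contains $z^5$. A basis is
$$1,\ x,\ y,\ z,\ xz,\ y^2,\ yz,\ z^2,\ y^3,\ y^2z,\ yz^2,\ z^3,\ y^4,\ y^3z,\ z^4,\ y^4z.$$

2. The relations are $xz=0$, $\ z^2=-3x^2-y^3$, $\ 3xy^2=-5y^4$. They imply $3x^3=-xy^3$, $\ y^4z=0$ and $y^7=0$. A basis consists of $y^i$ $(i\le6)$, $\ zy^i$ $(i\le3)$ and $x,xy,x^2,x^2y$.

3. The relations are $xz=-xy^2$, $\ x^2=-2yz$, $\ z^2=4y^2z-6y^5$. They imply $5y^3z=6y^6$, $\ xy^4=0$ and $y^8=0$. A basis consists of $y^i$ $(i\le7)$, $\ xy^i$ $(i\le3)$ and $zy^i$ $(i\le2)$.

4. The relations are $3x^2=-2xy^2$, $\ yz=0$, $\ 3z^2=4xy^3-3qy^{q-1}$. They imply $4xy^4=3qy^q$ and $y^{q+2}=0$. A basis consists of $y^i$ $(i\le q+1)$, $\ xy^i$ $(i\le3)$ and $z,xz$.

5. The relations are $3x^2=-2xy^3$ and $2xy^5=qy^{q-1}$. They imply $y^{q+2}=0$. A basis consists of $y^i$ $(i\le q+1)$ and $xy^i$ $(i\le4)$.

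Reduction to these bases never lowers the degree, so $\nu$ is the largest degree of a basis monomial. In row 1 we have $zF\ne0$, and in the other rows $yF\ne0$. So all these algebras fail (AH). They realize $(d_0(\nu),\nu)$ for every $\nu\ge5$. Rows 1–4 also realize $n=3$ with every $\nu\ge5$.

For $n=2$ take
$$F=x^5+y^q+x^3y^{q-3},\qquad q\ge6.$$
With weights $q,5$ for $x,y$, the last term has higher weight than the first two. So the monomials $x^iy^j$ with $i\le3$ and $j\le q-2$ form a basis, and the class of $F$ is a nonzero multiple of $x^3y^{q-3}$. Hence $yF\ne0$. Again reduction does not lower the degree, so $\nu=q+1$. This realizes every $\nu\ge7$.

Finally, let $N$ be admissible and exceptional, with annihilator $\mathbb Fs$. Define a product on $N\oplus\mathbb Fz$ by $zN=0$ and $z^2=s$. This is a smash product in the sense of [FK]. It is admissible and has the same nil-index as $N$, while its dimension and embedding dimension are larger by one. The same series $F$ shows that it is exceptional. Repeating this construction gives all remaining pairs $(d,\nu)$ and $(n,\nu)$, and completes the proofs of Theorems 4.1 and 4.2. ∎
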